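\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Cay}{Cay}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\eps}{\varepsilon}
\title{A short construction of Cayley graphs\\ with few automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Leemann and de la Salle proved that a group of finite rank $d$ which is neither abelian nor generalized dicyclic, and which has an element of order at least $(2d)^{36}$, is the full automorphism group of one of its locally finite Cayley graphs. We give a short self-contained proof, which only needs an element of order at least $5000\,d\log_2(5d)$. We also recover their theorem on directed Cayley graphs, with $80d$ in place of $(5d)^{12}$.
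\end{abstract}

\section{Introduction}

Let us first fix the vocabulary. If $T=T^{-1}$ is a subset of a group $G$ and $1\notin T$, then $\Cay(G,T)$ is the simple graph on $G$ in which $g$ and $h$ are adjacent when $g^{-1}h\in T$. We call it a \emph{Cayley graph} when $T$ generates $G$, and a \emph{graphical regular representation} (GRR) when in addition all its automorphisms are left translations. The \emph{rank} of $G$ is its minimal number of generators. We say that $b$ \emph{inverts} $a$ if $b^{-1}ab=a^{-1}$. A non-abelian group is \emph{generalized dicyclic} if it has an abelian subgroup $A$ of index $2$ and an element $b\notin A$ of order $4$ which inverts every element of $A$. Orders of elements may be infinite.

Abelian groups of exponent greater than $2$ and generalized dicyclic groups have no GRR \cite{W71}, and Watkins \cite{W76} conjectured that all other sufficiently large groups have one. The purpose of this note is a short proof of the following case of the conjecture.

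\begin{theorem}\label{thm:main}
Let $G$ be a group of finite rank $d$, neither abelian nor generalized dicyclic. If some element of $G$ has order at least $5000\,d\log_2(5d)$, then $G$ has a locally finite GRR.
\end{theorem}

With the bound $(2d)^{36}$, this is the main theorem of Leemann and de la Salle \cite{LS1}. Since $5000\,d\log_2(5d)\leq 12500\,d^2<(2d)^{36}$, Theorem~\ref{thm:main} contains their statement. In rank $2$ the bound drops from $2^{72}$ to $33220$.

For finite groups, the conjecture was settled in a long series of papers ending with \cite{Godsil}. Leemann and de la Salle completed the case of infinite finitely generated groups in \cite{LS2}, using random walks. Recently Sutherland \cite{Suth} treated all infinite groups, with graphs of infinite valency. Both works depend on \cite{LS1}: they use its orientation-rigidity theorem, and \cite{LS2} also invokes its main theorem for virtually abelian groups.

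The proof in \cite{LS1} has two parts. One recovers the \emph{colour} $\{s,s^{-1}\}$ of an edge from the number of triangles containing it. These numbers are made distinct one generator at a time, and the effect of each adjustment on the others has to be tracked. The other part, orientation-rigidity, recovers $s$ from its colour by a long case analysis around the quaternion group.

Our generating set is chosen in one go. It consists of a long interval of powers of the element $\gamma$ of large order, and of a smaller random set. The interval forces an automorphism $\varphi$ fixing $1$ to act on $\gen\gamma$ as the identity or as inversion. The random set then allows us to recognize a generator $s$ from its neighbours in $\gen\gamma$. This gives more than the colour, because $\varphi$ can move $s$ to $s^{-1}$ only if $s$ commutes with $\gamma$ or inverts it. With this extra information, orientations are recovered in a few lines.

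Several ingredients come from earlier work. Counting triangles after enlarging a generating set along the powers of $\gamma$ is the method of \cite{ST,LS1}. Making a subgroup recognizable first, and then extending rigidity to the whole group, is classical for finite groups (see \cite{Godsil}) and is also the plan of \cite{Suth}. Random Cayley graphs were used to produce GRRs by Babai and Godsil \cite{BG}; see also \cite{MMS}, where vertices are told apart by their neighbours in cosets of a normal subgroup. Step~2 in the proof of Theorem~\ref{thm:main} is modelled on the easiest case of the orientation-rigidity argument of \cite{LS1}. No result from these papers is assumed.

The interval of powers also gives the directed theorem of \cite{LS1}, where the bound is $(5d)^{12}$. The \emph{Cayley digraph} of a generating set $T\not\ni1$ has the arcs $(g,gt)$ for $g\in G$ and $t\in T$. It has no \emph{bigons} if $T\cap T^{-1}=\emptyset$. A \emph{generalized dihedral} group is a semidirect product $A\rtimes\mathbf Z/2\mathbf Z$, with $A$ abelian and the action given by inversion.

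\begin{theorem}\label{thm:directed}
Let $G$ be a group of finite rank $d\geq1$ with an element of order at least $80d$. Then $G$ has a locally finite Cayley digraph all of whose automorphisms are left translations. Unless $G$ is generalized dihedral, there is such a digraph without bigons.
\end{theorem}

We do not address the other results of \cite{LS1}, such as those on balls of radius $1$ and on coverings.

Section~\ref{sec:results} states the one technical result and derives Theorem~\ref{thm:main} from it. That result is proved in Section~\ref{sec:proof}. Section~\ref{sec:directed} concerns digraphs and is not needed for Theorem~\ref{thm:main}.

\section{Definitions and results}\label{sec:results}

\subsection{The stabilizer of the identity}

Given a graph or digraph on $G$ which is invariant under left translations, let $\Phi$ be the group of its automorphisms fixing $1$, and let $H$ be the set of vertices fixed by all of $\Phi$. For $\varphi\in\Phi$ and $g\in G$, the formula
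\begin{equation}\label{eq:cocycle}
\varphi(gh)=\varphi(g)\,\varphi_g(h)
\end{equation}
defines an element $\varphi_g$ of $\Phi$. Hence
\begin{equation}\label{eq:fixed}
\varphi(gh)=\varphi(g)\,h\qquad(\varphi\in\Phi,\ g\in G,\ h\in H).
\end{equation}
This gives the standard fact that $H$ is a subgroup of $G$. All automorphisms are left translations exactly when $H=G$.

\subsection{Main technical result}

\begin{proposition}\label{prop:main}
Let $N\geq10$, let $S$ be a subset of a group $G$ with $|S|\leq N$, and let $\gamma\in G$ have order at least $1000N\log_2N$. There is a finite symmetric set $T\subseteq G\setminus\{1\}$ with $S\subseteq\gen T$ such that every automorphism $\varphi$ of $\Cay(G,T)$ fixing $1$ is of one of the following types.
\begin{itemize}
\item[$(+)$] For each $s\in S$, either $\varphi(s)=s$, or $\varphi(s)=s^{-1}$ and $s$ inverts $\gamma$.
\item[$(-)$] For each $s\in S$, we have $\varphi(s)=s^{-1}$ and $s$ commutes with $\gamma$.
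\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\gamma$ be the element of large order and let $X$ be a generating set of size $d$. As $G$ is not abelian, $d\geq2$. We may assume that at most one element of $X$ inverts $\gamma$: if $b\in X$ does, replace every other such $z\in X$ by $bz$, which commutes with $\gamma$. So we can write $X=Y\sqcup\{b\}$, where no element of $Y$ inverts $\gamma$. Choose non-commuting elements $x,y\in X$, both in $Y$ if this is possible, and put
\[
S=X\cup bX\cup\{x^{-1},\ y^{-1},\ xy,\ yx,\ bxy,\ b^3\}.
\]
Then $|S|\leq2d+6\leq5d$, and Proposition~\ref{prop:main} with $N=5d$ provides a finite generating set $T$. We show that $H=G$ for the graph $\Cay(G,T)$.

\paragraph{Step 1: type $(-)$ does not occur.}
Suppose that $\varphi\in\Phi$ is of type $(-)$. Then $\gamma$ is central, so no element inverts it, and every automorphism of type $(+)$ is the identity on $S$. By \eqref{eq:cocycle},
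\[
\varphi_x(y)=xy^{-1}x^{-1}\neq y^{-1}\qquad\text{and}\qquad\varphi_x(x^{-1})=x.
\]
By the first relation $\varphi_x$ is not of type $(-)$, so it is the identity on $S$. The two relations now say that $y\neq y^{-1}$ and $x^{-1}=x$. Exchanging the roles of $x$ and $y$ gives $x\neq x^{-1}$, a contradiction.

\paragraph{Step 2: all generators are fixed.}
By Step~1, $H$ contains every element of $S$ that does not invert $\gamma$. In particular $Y\subseteq H$. Suppose that $b\notin H$. Then $b$ inverts $\gamma$, and $\varphi(b)=b^{-1}\neq b$ for some $\varphi\in\Phi$. The element $b^2\in S$ commutes with $\gamma$, so $b^2\in H$. We claim that
\begin{equation}\label{eq:inverts}
\text{$b$ inverts every $a\in H$ such that $ba\in S$.}
\end{equation}
Indeed $\varphi(ba)=b^{-1}a\neq ba$ by \eqref{eq:fixed}, and therefore $b^{-1}a=(ba)^{-1}=a^{-1}b^{-1}$.

By \eqref{eq:inverts}, $b$ inverts $b^2$ and every element of $Y$. So $b$ has order $4$, and $b^2$ centralizes $Y$. Moreover the elements of $Y$ commute. Otherwise $x,y\in Y$, so \eqref{eq:inverts} applies to $a=xy$ as well and gives
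\[
y^{-1}x^{-1}=b^{-1}xyb=x^{-1}y^{-1},
\]
which is false. Thus $A=\gen{Y,b^2}$ is abelian, $b$ inverts all its elements, and $G=A\cup bA$. Since $G$ is not abelian, $b\notin A$ and $G$ is generalized dicyclic. This is excluded, so $b\in H$ and $H=G$.\qed

\section{Recognizing generators from a cyclic subgroup}\label{sec:proof}

In this section we prove Proposition~\ref{prop:main}. We write $C=\gen\gamma$.

\subsection{Two lemmas}

The first lemma makes $C$ recognizable, whatever edges have been placed between its cosets.

\begin{lemma}\label{lem:interval}
Let $R\subseteq G\setminus C$ be finite and symmetric. Put $n=2|R|+2$ and $P=\{\gamma^{\pm1},\dots,\gamma^{\pm n}\}$, and assume that $\gamma$ has order greater than $3n$. Then for every automorphism $\varphi$ of $\Cay(G,P\cup R)$ fixing $1$ there is $\eps\in\{\pm1\}$ such that $\varphi(c)=c^\eps$ for all $c\in C$.
\end{lemma}

\begin{proof}
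An edge of $\Cay(G,P)$ lies in a clique $\{g,g\gamma,\dots,g\gamma^n\}$, hence in at least $n-1>2|R|$ triangles. For $r\in R$ we have $P\cap rP=\emptyset$, so all common neighbours of $1$ and $r$ belong to $R\cup rR$. An edge $\{g,gr\}$ therefore lies in at most $2|R|$ triangles. It follows that $\varphi$ is an automorphism of $\Cay(G,P)$.

Let $1\leq i\leq n$. Since the order of $\gamma$ exceeds $3n$, the common neighbours of $1$ and $\gamma^i$ in $\Cay(G,P)$ are the $\gamma^j$ with $i-n\leq j\leq n$ and $j\neq0,i$. Their number $2n-i-1$ determines $i$, so $\varphi$ is an automorphism of $\Cay(G,\{\gamma^{\pm1}\})$. The component of $1$ in this graph is a cycle or a line with vertex set $C$, on which $\varphi$ must be the identity or the reflection at $1$.
\end{proof}

In the setting of the lemma, let $s\notin C$ and $u=\varphi(s)$, so that $u\notin C$. For $c\in C$, the vertex $c^{-1}$ is adjacent to $s$ if and only if $c^{-\eps}$ is adjacent to $u$. In other words,
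\begin{equation}\label{eq:trace}
cs\in R\iff c^\eps u\in R.
\end{equation}
We shall choose $R$ so that these conditions have only the obvious solutions. Call a triple $(s,u,\eps)\in G\times G\times\{\pm1\}$ \emph{trivial} if
\[
\bigl(u=s\text{ and }\eps=1\bigr)\qquad\text{or}\qquad\bigl(u=s^{-1}\text{ and }s^{-1}\gamma s=\gamma^{-\eps}\bigr).
\]
For any other triple, \eqref{eq:trace} puts many constraints on a symmetric set $R$.

\begin{lemma}\label{lem:many}
Let $I=\{\gamma,\gamma^2,\dots,\gamma^m\}$, where $m$ is even and $\gamma$ has order greater than $2m$. If $(s,u,\eps)$ is not trivial, then $c^\eps u\notin\{cs,(cs)^{-1}\}$ for at least $m/2-1$ elements $c\in I$.
\end{lemma}

\begin{proof}
If $\eps=1$, then $u\neq s$ and the equation $c^\eps u=cs$ has no solution. If $\eps=-1$, it reads $c^2=us^{-1}$ and has at most one solution in $I$.

The equation $c^\eps u=(cs)^{-1}$ reads $c^\eps uc=s^{-1}$. If two consecutive powers $c$ and $c\gamma$ were solutions, we would get $\gamma^\eps u\gamma=u$. Iterating gives $u=c^\eps uc=s^{-1}$, and then $s^{-1}\gamma s=\gamma^{-\eps}$, so the triple would be trivial. Hence this equation has at most $m/2$ solutions in $I$.
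\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Put $k=\lceil8\log_2N\rceil$ and $m=8k+2$. As $N\geq10$, we have $m\leq70\log_2N\leq35N$. Let
\[
I=\{\gamma,\dots,\gamma^m\},\qquad \Omega=\{(cs)^{\pm1}\mid c\in I,\ s\in S\setminus C\}.
\]
Then $\Omega\subseteq G\setminus C$ and $|\Omega|\leq2mN$. The symmetric subsets of $\Omega$ form a vector space over $\mathbf F_2$, with one coordinate for each colour $\{g,g^{-1}\}\subseteq\Omega$. Pick $R$ uniformly at random in this space. For a non-trivial triple with $s\in S\setminus C$, let $E(s,u,\eps)$ be the event that \eqref{eq:trace} holds for all $c\in I$.

Each of these events has probability at most $2^{-k}$. Indeed, Lemma~\ref{lem:many} gives at least $4k$ elements $c\in I$ for which \eqref{eq:trace} is a linear equation involving the coordinate of $cs$ and at most one other coordinate. (If $c^\eps u\notin\Omega$, it says that the coordinate of $cs$ vanishes.) The elements $cs$ are distinct, so at least $2k$ coordinates occur in these equations. All of them occur in any maximal linearly independent subfamily, which must therefore contain at least $k$ equations.

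Next we count the events. For given $s$ and $\eps$, there are at most $m|\Omega|$ elements $u$ such that $c^\eps u\in\Omega$ for some $c\in I$. All the other $u$ define the same event, namely $R\cap Is=\emptyset$. The number of distinct events is thus at most
\[
2N(2m^2N+1)\leq5m^2N^2\leq6125N^4<N^8\leq2^k.
\]
So we can fix a set $R$ for which none of them occurs.

Let $n$ and $P$ be as in Lemma~\ref{lem:interval}, and put $T=P\cup R$. The lemma applies because
\[
3n\leq12mN+6\leq840N\log_2N+6<1000N\log_2N.
\]
Let $\varphi$ be an automorphism of $\Cay(G,T)$ fixing $1$, and let $\eps$ be its sign. For $s\in S\setminus C$, condition \eqref{eq:trace} holds with $u=\varphi(s)$ for all $c\in C$, so the triple $(s,\varphi(s),\eps)$ is trivial by the choice of $R$. For $s\in S\cap C$ this triple is $(s,s^\eps,\eps)$, which is trivial too. This says precisely that $\varphi$ is of type $(+)$ if $\eps=1$, and of type $(-)$ if $\eps=-1$.

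Finally, for $s\in S\setminus C$ the event $E(s,1,1)$ is the event $R\cap Is=\emptyset$, and it does not occur. Since $\gamma\in T$, we conclude that $S\subseteq\gen T$.\qed

\section{Directed graphs}\label{sec:directed}

In a digraph the sign $\eps$ can be read from the arcs, and no random choice is needed. To avoid bigons we use the following weak form of \cite[Lemma~2.6]{MS}.

\begin{lemma}\label{lem:dihedral}
Assume that $U=\{g\in G\mid g^2\neq1\}$ contains an element $\gamma$, and that $G$ is not generalized dihedral. Then every element of $G$ is a product of at most three elements of $U$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not such a product. Then $x^2=(xg)^2=1$ for all $g\in U\cup UU$, so $x$ inverts all these $g$. Hence $A=\gen U$ is abelian and $x$ inverts its elements. Also $x\notin A$, since $x$ does not commute with $\gamma$. Every $y\notin A$ satisfies $y^2=(y\gamma)^2=1$ and so inverts $\gamma$. Then $xy$ does not invert $\gamma$, whence $xy\in A$. Thus $G=A\rtimes\gen x$ is generalized dihedral.
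\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Let $\gamma$ have order at least $80d$ and let $C=\gen\gamma$. Take a generating set of size at most $3d$. By Lemma~\ref{lem:dihedral}, we may take it inside $U$ if $G$ is not generalized dihedral. Extract from it a minimal family $x_1,\dots,x_r$ which generates $G$ together with $\gamma$. By minimality, the sets $Cx_iC\cup Cx_i^{-1}C$ are disjoint from each other and from $C$. Choose distinct $c_1,\dots,c_r\in\{\gamma,\dots,\gamma^{2r+2}\}$ and put
\[
Q=\{x_i,\,x_ic_i\mid1\leq i\leq r\},\quad n=2|Q\cup Q^{-1}|+2,\quad T=\{\gamma,\dots,\gamma^n\}\cup Q.
\]

Let $\varphi$ be an automorphism of the Cayley digraph of $T$ fixing $1$. Since $3n\leq72d+6<80d$, Lemma~\ref{lem:interval} applies to the underlying graph, and $\eps=1$ because $\gamma^{-1}\notin T$. So $C\subseteq H$ and $\varphi(Q)=Q$. By \eqref{eq:fixed}, both $u=\varphi(x_i)$ and $uc_i$ lie in $Q$. They are in the same coset of $C$, so $\{u,uc_i\}=\{x_j,x_jc_j\}$ for some $j$. The order of $\gamma$ exceeds $4r+4$, so $c_jc_i\neq1$. Hence $u=x_j$ and $c_i=c_j$, that is $u=x_i$. Therefore $H=G$.

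Assume now that all $x_i$ lie in $U$. There is no bigon as soon as $c_i\neq x_i^{-2}$ and $(x_ic_i)^2\neq1$ for all $i$. The equation $cx_ic=x_i^{-1}$ cannot hold for two consecutive powers $c$ of $\gamma$, as this would give $\gamma x_i\gamma=x_i$ and then $x_i=x_i^{-1}$. So for each $i$ at least $r$ of the $2r+2$ candidates are suitable, and we can choose the $c_i$ suitable and distinct.
\end{proof}

\end{document}
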